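# Decreasing chains in the Mitchell order: an explicit formula and a rank function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Neria and Müller proved that a rank-to-rank extender yields transitive decreasing chains of every countable length in the Mitchell order, and that no such chain has length $\omega_1$. We give short proofs of both results. The chains come from one explicit formula, which realizes every countable linear order. The bound comes from an ordinal rank function, which also gives a direct proof of Steel's conjecture, first proved by Goldberg.

## 1. Introduction

We work in ZFC. An extender $E=(E_a : a\in[\operatorname{lh}E]^{<\omega})$ is always nontrivial and has a well-founded ultrapower $i_E\colon V\to M_E$. Here $E_a$ is an ultrafilter on $[\mu_a]^{|a|}$, where $\mu_a$ is least with $a\subseteq i_E(\mu_a)$. The *Mitchell order* is defined by $E\lhd F$ iff $E\in M_F$.

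Let $\lambda^E$ be the least fixed point of $i_E$ above $\operatorname{crit}E$. It is the supremum of the *critical sequence* $\kappa_0=\operatorname{crit}E$, $\kappa_{n+1}=i_E(\kappa_n)$. Kunen's theorem says that $P(\lambda^E)\not\subseteq M_E$ [Ka, §23]. We call $E$ *rank-to-rank* if $V_{\lambda^E}\subseteq M_E$. In that case the $\kappa_n$ are inaccessible.

### Previous results

Mitchell [Mi] introduced $\lhd$ on normal measures, where it is well-founded. Steel [St] and Neeman [Ne] extended well-foundedness to extenders below the rank-to-rank level. A folklore example recorded in [St] gives a decreasing $\omega$-sequence of rank-to-rank extenders. Ben-Neria and Müller [BM] determined the possible lengths.

**Theorem 1 [BM].** *If there is a rank-to-rank extender, then for every countable ordinal $\gamma$ there is a sequence $(E_\alpha:\alpha<\gamma)$ of rank-to-rank extenders on which $\lhd$ is transitive and strictly decreasing.*

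**Theorem 2 [BM].** *There is no $\omega_1$-sequence of extenders on which $\lhd$ is transitive and strictly decreasing.*

Steel conjectured that in a decreasing $\omega$-sequence of rank-to-rank extenders with a common value $\lambda^E=\lambda$, the critical points are cofinal in $\lambda$. Ben-Neria and Müller proved this for transitive sequences and deduced Theorem 2. Goldberg [Go1, Go2] proved the full conjecture using the internal relation. I know of no earlier proof of Theorem 1 other than the one in [BM].

### What is new

We derive Theorems 1 and 2 from the following two statements.

**Theorem A.** *Suppose there is a rank-to-rank extender $E$, and let $\lambda=\lambda^E$. For every countable linear order $(L,\prec)$ there are rank-to-rank extenders $F_n$, for $n\in L$, with $\lambda^{F_n}=\operatorname{lh}F_n=\lambda$ and*
$$F_n\lhd F_m\iff m\prec n .$$

**Theorem B.** *Let $F$ be rank-to-rank and $E\lhd F$. Let $\delta$ be regular with $\operatorname{crit}F\le\delta<\lambda^F$, and let $\theta>\max(\lambda^F,\operatorname{lh}E)$ be a strong limit cardinal of cofinality $\delta$. Then*
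$$i_E(\theta)<i_F(\theta).$$

Theorem 1 is the case of Theorem A in which $L$ has order type $\gamma$. The general case, for example $L\cong\mathbb Q$, appears to be new. Neither proof uses iterated ultrapowers or absoluteness arguments with trees, and no result of [BM], [Go1] or [Go2] is assumed.

## 2. The rank function

We begin with two observations about a rank-to-rank extender $F$. Write $\lambda=\lambda^F$.

**(a)** *If $\delta\in[\operatorname{crit}F,\lambda)$ is regular and $\operatorname{cf}\theta=\delta$, then $\sup i_F[\theta]<i_F(\theta)$.*

Indeed, $\delta<i_F(\delta)<\lambda$. The ordinal $i_F(\delta)$ is regular in $M_F$, and hence in $V$, because $V_\lambda\subseteq M_F$. So $i_F(\theta)$ has cofinality $i_F(\delta)$, whereas $\sup i_F[\theta]$ has cofinality $\delta$.

**(b)** *If $E\lhd F$, then every $\mu_a$ of $E$ is below $\lambda$. If $E$ is also rank-to-rank, then $\lambda^E\le\lambda$.*

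Since the ultrafilter $E_a$ belongs to $M_F$, so does every subset of $[\mu_a]^{|a|}$. Hence $\mu_a<\lambda$ by Kunen's theorem. It follows that $i_E$ is continuous at every regular cardinal above $\lambda$. If $E$ is rank-to-rank, applying (a) to $E$ gives $\lambda^E\le\lambda$.

**Proof of Theorem B.** Write $i=i_F$, $M=M_F$, $\lambda=\lambda^F$ and $\eta=\sup i[\theta]$. By (a), $\theta\le\eta<i(\theta)$.

The ordinal $i_E(\theta)$ is the length of the prewellorder that compares, modulo $E$, the pairs $(a,f)$ with $a\in[\operatorname{lh}E]^{<\omega}$ and $f\colon[\mu_a]^{|a|}\to\theta$. Let $D$ be the set of pairs $(a,g)$ with $g\colon[\mu_a]^{|a|}\to\eta$ and $g\in M$, prewellordered in the same way.

Since $E\in M$, the set $D$ and its prewellorder belong to $M$. In $M$, the set $D$ has size at most $2^{|\eta|}$, and $i(\theta)$ is a strong limit cardinal above $\eta$. So $D$ has length less than $i(\theta)$.

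For $f\colon[\mu_a]^{|a|}\to\theta$, observation (b) gives $i\restriction\operatorname{dom}f\in V_\lambda\subseteq M$. Therefore
$$i\circ f=i(f)\circ(i\restriction\operatorname{dom}f)\in M .$$
Thus $(a,f)\mapsto(a,i\circ f)$ maps into $D$. It preserves comparisons modulo $E$, because $i$ is strictly increasing on ordinals. So $i_E(\theta)$ is at most the length of $D$. ∎

**Corollary 3 (Steel's conjecture; Goldberg).** *Let $\delta<\lambda$. There is no sequence $E_0\rhd E_1\rhd\cdots$ of rank-to-rank extenders with $\lambda^{E_n}=\lambda$ and $\operatorname{crit}E_n\le\delta$ for all $n$. In particular, $\lhd$ has no cycles among the rank-to-rank extenders $E$ with $\lambda^E=\lambda$.*

*Proof.* Given such a sequence, increase $\delta$ to a regular cardinal below $\lambda$. Take a strong limit $\theta$ of cofinality $\delta$ above $\lambda$ and all the $\operatorname{lh}E_n$. By Theorem B, the ordinals $i_{E_n}(\theta)$ strictly decrease, which is impossible. Repeating a cycle would give such a sequence. ∎

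The proof of Theorem 2 in [BM] begins by discarding the extenders that are not rank-to-rank. That step rests on the Steel–Neeman theorem, stated in [Ne] as follows: *the Mitchell order on downward closed extenders below rank-to-rank type is well-founded.* We make the same reduction, so the two proofs cover the same extenders. This is our only use of that theorem, and it is not needed for chains of rank-to-rank extenders.

**Proof of Theorem 2.** Suppose $E_\beta\lhd E_\alpha$ for all $\alpha<\beta<\omega_1$. By the Steel–Neeman theorem, we may discard finitely many terms and assume that every $E_\alpha$ is rank-to-rank. By (b), the ordinals $\lambda^{E_\alpha}$ are nonincreasing, so they have a constant value $\lambda$ on a tail. Since $\operatorname{cf}\lambda=\omega$, uncountably many extenders in this tail have critical point below one fixed $\delta<\lambda$. The first $\omega$ of them contradict Corollary 3. ∎

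## 3. Embeddings of $V_\lambda$

Fix a rank-to-rank extender $E$ with critical sequence $(\kappa_n)$, and let $\lambda=\lambda^E$. From now on, an *embedding* is an elementary map $e\colon V_\lambda\to V_\lambda$. We allow the identity and set $\operatorname{crit}(\mathrm{id})=\lambda$. Every embedding $e$ is the identity on $V_{\operatorname{crit}e}$. It acts on sets $A\subseteq V_\lambda$ by
$$e(A)=\bigcup_{\alpha<\lambda}e(A\cap V_\alpha).$$
Call $e$ *good* if $e(R)$ is a well-order whenever $R$ is a well-order of a subset of $V_\lambda$.

We use two standard facts; see [Ka, §24], [La] and [Di].

**Fact I.** *For $A_1,\dots,A_r\subseteq V_\lambda$, every embedding $e$ is elementary from $(V_\lambda,\in,A_1,\dots,A_r)$ to $(V_\lambda,\in,e(A_1),\dots,e(A_r))$.*

In particular, if $k$ is an embedding, then so is $e(k)$. If $k\ne\mathrm{id}$, then $\operatorname{crit}e(k)=e(\operatorname{crit}k)$. For all $A\subseteq V_\lambda$,
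$$(e\circ k)(A)=e(k(A))=e(k)\big(e(A)\big).\tag{1}$$

**Fact II (the two forms of the axiom I2).** *An embedding $e\ne\mathrm{id}$ is good iff $e=i_F\restriction V_\lambda$ for a rank-to-rank extender $F$ with $\lambda^F=\lambda$. One may take $F$ to be the extender of length $\lambda$ derived from $e$, given by $X\in F_a\iff a\in e(X)$. Moreover, $e(A)=i_F(A)\in M_F$ for every $A\subseteq V_\lambda$.*

The next two lemmas supply all the well-foundedness we need.

**Lemma 4.** *If $e$ and $k$ are good, so are $e\circ k$ and $e(k)$.*

*Proof.* The claim for $e\circ k$ is immediate from (1). Let $b=e(k)$ and let $R$ be a well-order. The map $e$ embeds $R$ into $e(R)$. By Fact I applied to $b$, the map $b(e)$ embeds the linear order $b(R)$ into $b(e(R))$. By (1), the latter is $e(k(R))$, which is a well-order. ∎

**Lemma 5.** *Let $c_0,c_1,\dots$ be good, with $\operatorname{crit}c_n\to\lambda$. Then $(c_0\circ\cdots\circ c_m)(x)$ is eventually constant for each $x\in V_\lambda$, and the pointwise limit $c_0\circ c_1\circ\cdots$ is a good embedding.*

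*Proof.* Each $x$ is fixed by all but finitely many $c_m$, so each limit $t_n=c_n\circ c_{n+1}\circ\cdots$ exists. It is elementary because a formula has only finitely many parameters.

Suppose some $t_n$ is not good. Among all pairs $(n,R)$ with $R$ a well-order and $t_n(R)$ ill-founded, choose one with $R$ of least order type. Write $R_{<z}$ for the initial segment of $R$ below $z$. Choose $y$ with $t_n(R)_{<y}$ ill-founded, then $\alpha<\lambda$ with $y\in V_\alpha$, and then $m>n$ such that $t_m$ is the identity on $V_\alpha$. We have $t_n=k\circ t_m$, where $k=c_n\circ\cdots\circ c_{m-1}$ is good.

If $z\in V_\alpha$ is in the field of $t_m(R)$, then $z=t_m(z)$, so
$$t_m(R)_{<z}=t_m(R_{<z}).$$
This is a well-order, by the minimality of $R$. The union $S$ of these initial segments is therefore a well-order, and hence so is $k(S)$.

By Fact I, $k(S)$ is the union of the segments $t_n(R)_{<z}$ for $z\in V_{k(\alpha)}$ in the field of $t_n(R)$. One of these is the ill-founded segment $t_n(R)_{<y}$, a contradiction. ∎

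## 4. Proof of Theorem A

Let $j=i_E\restriction V_\lambda$, and put $j_0=j$ and $j_{n+1}=j(j_n)$. Each $j_n$ is good, by Fact II and Lemma 4, and $\operatorname{crit}j_n=\kappa_n$.

For $m\le l$ we have $j_m(j_l)=j_{l+1}$. For $m=0$ this is the definition, and applying $j$ to the equation raises every index by one. So (1) gives
$$j_{l+1}\circ j_m=j_m\circ j_l\qquad(m\le l).\tag{2}$$

**Products along $L$.** We may assume $L\subseteq\omega$. Put $h_n=j_{n^2}$. For a finite set $S=\{s_1\prec\cdots\prec s_r\}\subseteq L$, let
$$p_S=h_{s_1}\circ\cdots\circ h_{s_r},\qquad p_\emptyset=\mathrm{id}.$$

Now let $S\subseteq L$ be arbitrary and let $n\in S$. The product $p_{S\cap(n+1)}$ is obtained from $p_{S\cap n}$ by inserting the factor $j_{n^2}$. There are at most $n$ factors to its right, each of the form $j_m$ with $m\le(n-1)^2\le n^2-n$. So (2) lets us move the new factor to the right end, lowering its index by one at each step. This gives
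$$p_{S\cap(n+1)}=p_{S\cap n}\circ j_l\quad\text{for some } l\ge n^2-n .$$
If $n\notin S$, then $p_{S\cap(n+1)}=p_{S\cap n}$. By Lemma 5, the pointwise limit $p_S=\lim_n p_{S\cap n}$ exists and is good.

If every element of $S$ precedes every element of $T$ in $\prec$, then
$$p_{S\cup T}=p_S\circ p_T.\tag{3}$$
This is clear for finite sets, and it passes to the limit because all values are eventually constant.

**The chain.** For $n\in L$ define
$$\boxed{\,e_n=p_{\{l\in L\,:\,l\prec n\}}(h_n)\,}$$
By Fact I and Lemma 4, $e_n$ is a good embedding other than the identity. Let $F_n$ be the rank-to-rank extender of length $\lambda$ derived from it.

Suppose $m\prec n$. Put $p=p_{\{l\,:\,l\prec m\}}$ and $q=p_{\{l\,:\,m\prec l\prec n\}}$. By (3) and (1),
$$e_n=(p\circ h_m\circ q)(h_n)=p(h_m)\big(p(q(h_n))\big)=e_m\big(p(q(h_n))\big).$$
So $e_n\in M_{F_m}$ by Fact II. Since $V_\lambda\in M_{F_m}$ as well, that model can derive $F_n$ from $e_n$. Hence $F_n\lhd F_m$.

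By Corollary 3 there are no cycles. So the $F_n$ are distinct, and $F_n\lhd F_m$ holds only when $m\prec n$. This proves Theorem A, and with it Theorem 1. ∎

## 5. Comparison and sources of ideas

**Existence.** The proof in [BM] is a transfinite induction on $\gamma$. It builds an iteration of $V$, chooses further extenders inside the iterates, and verifies the Mitchell relations through commuting arrays of ultrapowers. This requires lemmas on the closure of ultrapowers, on agreement between internal and external ultrapowers, and on the absoluteness of $\lhd$. Here all the extenders are defined at once, and each Mitchell relation is one application of (1).

The idea of composing embeddings whose critical points tend to $\lambda$ underlies the construction in [BM]. Infinite compositions also occur in Laver's inverse limits [La]. Lemma 4 and the identities (1) and (2) are known from Laver's work on embeddings of $V_\lambda$. The proof of Lemma 5 adapts to well-orders the classical least-counterexample proof that iterated ultrapowers are well-founded.

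**The bound.** The proof in [BM] uses two tree arguments and the reflection of a minimal counterexample, and it needs transitivity. The proof in [Go1] uses the lemma $i_E^{M_F}=i_E\restriction M_F$ from [St], the internal relation, and the well-foundedness of an order on pointed inner models. Theorem B replaces these steps with a cardinality estimate.

That estimate is modelled on Mitchell's proof that $U\lhd W$ implies $i_U(\kappa)<i_W(\kappa)$ for normal measures on $\kappa$. The use of a regular $\delta<\lambda$ as a common point of discontinuity is Goldberg's. The map $f\mapsto i\circ f$ is used in [BM] to prove that an ultrapower is well-founded.
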